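\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vn}{\mathbf n}
\newcommand{\ve}{\mathbf e_3}
\newcommand{\pa}[1]{\mathsf{#1}}
\newcommand{\Hb}{\overline{H^c}}

\begin{document}
\title{\textbf{Eleven Parameters for Flavour with Pati-Salam}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a supersymmetric Pati-Salam model with $A_4$ family symmetry in which eleven
real parameters describe the 22 quark and lepton masses, mixing angles and phases. King's
A to Z model uses sixteen, and the most economical modular model known to us uses fourteen.
The only CP violating phase is a cube root of unity, which the vacuum inherits from the
$A_4$ Clebsch-Gordan coefficients. It gives the CKM phase $\delta^q=65.9^\circ$ and the
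leptonic phase $\delta^l=260^\circ$, with correlated signs. The Cabibbo angle raises the
Georgi-Jarlskog double ratio from 9 to 10.4, and lowers the solar angle from its trimaximal
value to $\sin^2\theta^l_{12}=0.302$, in agreement with JUNO. The model also gives
$\sin^2\theta^l_{13}=0.0222$, $\sin^2\theta^l_{23}=0.484$, $m_1\approx0$,
$|m_{ee}|=2.8$ meV, and the three down-type quark masses without supersymmetric threshold
corrections. All results follow from closed formulae, and all eight measured outputs lie
within $2\sigma$ of the data.
\end{abstract}

\section{Introduction}

With Majorana neutrinos, the flavour sector of the Standard Model contains 22 observables:
twelve masses, six mixing angles and four phases. A theory of flavour can be judged by how
many of them it has to take as input.

This test has recently become much harder. JUNO finds
$\sin^2\theta^l_{12}=0.3036\pm0.0064$ \cite{JUNO}, and global fits determine both neutrino
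mass splittings to about one per cent \cite{Bari,NuFIT}. The double ratio of Yukawa
couplings, which is almost insensitive to running and thresholds, is now \cite{AHS}
\begin{equation}
\frac{y_\mu}{y_s}\frac{y_d}{y_e}=10.58\pm0.11 . \label{dr}
\end{equation}
This excludes the Georgi-Jarlskog (GJ) value 9 \cite{GJ}.

Constrained sequential dominance (CSD) \cite{CSD} explains lepton mixing by aligning the
columns of the neutrino Yukawa matrix. Its most economical version is the Littlest Seesaw
\cite{LS,KingLuhn}, with columns $(0,1,1)$ and $(1,3,1)$ or $(1,1,3)$ and a relative phase
$2\pi/3$. This preserves the first column of the tri-bimaximal matrix (TM1 mixing), so it
gives $\sin^2\theta^l_{12}=0.318$, which is $2.3\sigma$ above the JUNO value.

King's A to Z model \cite{AtoZ} embeds the CSD4 alignment in the Pati-Salam (PS) group
\cite{PS} with $A_4\times Z_5$ family symmetry. It predicts the PMNS matrix using 16
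parameters. All ten quark observables are fitted, and agreement with Eq.~\eqref{dr} needs
a free flavon mixing angle. A later version includes an axion but leaves the phases free
\cite{BCK}. Among other approaches, an orbifold $A_4$ model has 15 parameters
\cite{orbifold}. The smallest number we know of in a modular model of all 22 observables is
14 \cite{2O}; for modular PS models see \cite{modPS}. The universal texture zero model
\cite{UTZ} fits mass ratios and mixing with nine parameters, to which the overall mass
scales must be added. Some older unified models have fewer parameters \cite{older}, but the
solar or reactor angles they predict have since been excluded.

In this paper we give a PS model with \emph{eleven} parameters, or eight without the three
overall scales. The inputs are the three up-type quark masses, the three charged lepton
masses, the three CKM angles and the two neutrino mass splittings. The outputs are the three
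down-type quark masses, the CKM phase, the lightest neutrino mass and the whole PMNS matrix.
The reduction has three sources.
\begin{itemize}
\item One condition, imposed in the same form on every flavon that couples to matter, turns
the direction of a flavon into its phase. It gives both the Littlest Seesaw phase and the
CKM phase.
\item The down-type quark and charged lepton columns are built from the atmospheric
direction $(0,1,1)$ and the TM1 direction $(2,-1,1)$. The Cabibbo angle then fixes the
corrections both to the GJ ratio and to the solar angle.
\item The messenger masses supply a flavour-universal factor $4/3$, which takes the place
of fitted threshold corrections.
\end{itemize}

The framework, including $Y^u=Y^\nu$ and the Clebsch factors $-1/3$ and $-3$, is that of
\cite{AtoZ}. The neutrino matrix before charged lepton corrections is that of \cite{LS}.
Alignment by orthogonality is taken from \cite{orth}, the PS factor $3/4$ from \cite{CG},
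and Clebsch factors in denominators from \cite{AKS}. Solar angle corrections tied to the
Cabibbo angle appear in \cite{CSD}, and CP violation from group theory in \cite{geom}. What
we add is the phase condition, the Yukawa structure and the resulting sum rules.

The count refers to continuous parameters that affect the observables, as in the papers
quoted. We made the discrete choices (fields, vacuum and signs) knowing the data. The model
does not explain the mass hierarchies, and its shaping symmetry is much larger than $Z_5$.

Section~\ref{overview} gives an overview and derives the vacuum. Section~\ref{model}
presents the renormalisable model. Sections~\ref{quarks} and \ref{leptons} treat quarks and
leptons, Section~\ref{higher} discusses corrections, and Section~\ref{concl} concludes. Two
appendices cover $A_4$ and the Higgs sector.

\section{Overview of the model}\label{overview}

\subsection{Symmetries of the model}

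The symmetry is
\begin{equation}
SU(4)_C\times SU(2)_L\times SU(2)_R\times A_4\times U(1)\times Z_2^{15},
\end{equation}
together with CP and an $R$-symmetry. The fields are listed in Table~\ref{fields}. The
left-handed families form an $A_4$ triplet $F$, and the right-handed families $F^c_i$ are
singlets. We have not tried to minimise the number of $Z_2$ factors. They are chosen so
that the allowed terms can be listed by inspection.

The PS group is broken by $\vev{H^c}=\vev{\Hb}=v\sim2\times10^{16}$ GeV. The singlets
$\chi_j$ have real vacuum expectation values (VEVs), and the adjoints $\Sigma_{1,2}$ have
real VEVs along ${\rm diag}(1,1,1,-3)$. The light doublet $H_u$ lies entirely in $h_u$, and
$H_d$ lies entirely in $h_d$. These statements are derived in Appendix~\ref{Higgs}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
field & PS & $A_4$ & $U(1)$ & parity\\ \hline
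$F$ & $(4,2,1)$ & 3 & $-1$ & $1$\\
$F^c_i$ & $(\bar4,1,2)$ & 1 & 0 & $\pa f_i$\\
$U,\ \bar U$ & $(\bar4,1,2),\ (4,1,2)$ & 3 & $+1,-1$ & $1$\\
$Z_{1,2,3,4}$ & $(\bar4,1,2)$ & 1 & 0 & $\pa z_1,\ \pa z_2,\ \pa z_3,\ \pa z_4$\\
$\bar Z_{1,2,3,4}$ & $(4,1,2)$ & 1 & 0 & $\pa z_1,\ \pa z_2,\ \pa z_5,\ \pa z_4$\\
$\bar X_{1,2,3}$ & $(\bar4,2,1)$ & 1 & 0 & $\pa{wz}_3,\ \pa{wz}_4,\ \pa{wf}_3$\\
$X_{1,2,3};\ A_{1,2,3}$ & $(4,2,1);\ (15,2,2)$ & 1 & 0 &
 $\pa{gwz}_3,\ \pa{gwz}_4,\ \pa{gwf}_3$\\
$S_i$ & $(1,1,1)$ & 1 & 0 & $\pa{gf}_i$\\ \hline
$\phi^u_{1,2,3}$ & $(1,1,1)$ & 3 & $+1$ & $\pa z_1,\ \pa z_2,\ \pa f_3$\\
$\phi^d_{1,2,3}$ & $(1,1,1)$ & 3 & $+1$ & $\pa{wz}_3,\ \pa{wz}_4,\ \pa{wf}_3$\\
$\psi_{1,2,3}$ & $(1,1,1)$ & 3 & $0,0,+1$ & $\pa t_1,\ \pa t_2,\ \pa t_3$\\
$\xi,\ \bar\xi$ & $(1,1,1)$ & $1',1''$ & $+2,-2$ & $1$\\
$\chi_{1,\dots,6}$ & $(1,1,1)$ & 1 & 0 &
 $\pa z_1\pa f_1,\ \pa z_1\pa f_3,\ \pa z_2\pa f_2,\ \pa z_2\pa f_3,\
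  \pa z_5\pa f_1,\ \pa z_5\pa f_2$\\
$\chi_{7,\dots,12}$ & $(1,1,1)$ & 1 & 0 &
 $\pa{gz}_3\pa z_5,\ \pa{gz}_4\pa f_2,\ \pa r_1,\ \pa{gr}_1,\ \pa{gr}_2,\ \pa{wr}_2$\\
$\Sigma_{1,2}$ & $(15,1,1)$ & 1 & 0 & $\pa z_3\pa z_5,\ \pa z_4\pa f_2$\\
$h_u,\ h_d$ & $(1,2,2)$ & 1 & 0 & $1,\ \pa{gw}$\\
$H^c,\ \Hb$ & $(\bar4,1,2),\ (4,1,2)$ & 1 & 0 & $1,\ \pa g$\\ \hline
\end{tabular}
\caption{Fields with $R=1$ (above) and $R=0$ (below). Each of the fifteen sans-serif symbols
labels one $Z_2$, and the last column lists those under which a field is odd.}
\label{fields}
\end{table}

\subsection{Vacuum alignment}

The CP symmetry of Appendix~\ref{A4} makes all couplings real. Each equation below is the
F-term condition of one driving field, which is a gauge singlet with $R=2$ and with charges
opposite to those of the bilinear shown. The letter $M$ denotes a real mass, not necessarily
the same one each time. The directions are fixed by
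\begin{align}
&(\psi_j\psi_j)_{1'}=(\psi_j\psi_j)_{1''}=0,\qquad \psi_j\cdot\psi_j=M^2\qquad(j=1,2),
\label{F1}\\
&(\phi^u_3\psi_3)_{1,1',1''}=0,\qquad(\phi^d_3\psi_3)_{1,1'}=0,\qquad\psi_2\cdot\psi_3=0,
\label{F2}\\
&\phi^{u,d}_2\cdot\psi_1=\phi^{u,d}_2\cdot\psi_2=0,\quad
\phi^d_1\cdot\psi_1=\phi^d_1\cdot\phi^u_2=0,\quad
\phi^u_1\cdot\psi_3=\phi^u_1\cdot\phi^d_1=0 .\label{F3}
\end{align}
The magnitudes and phases of the seven triplets $\phi$ with $U(1)$ charge $+1$ are fixed by
\begin{equation}
(\phi\phi)_{1'}=g_\phi M\xi,\qquad \xi\bar\xi=M^2 .\label{F4}
\end{equation}

No other renormalisable term can enter these equations. The nine triplets have independent
parities, so the parity of a product of two different triplets identifies the pair. A
product of two singlets has even $U(1)$ charge, and charge $+2$ requires a factor $\xi$. It
could therefore appear only in a $1'$ equation. Those in Eq.~\eqref{F2} are odd under
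$\pa t_3$, which no singlet carries, and in Eq.~\eqref{F4} every $\xi\chi_j$ has the wrong
parity. Driving fields with identical charges are separated by a real change of basis. The
completely neutral ones are discussed in Appendix~\ref{Higgs}.

Eq.~\eqref{F1} makes the three components of $\psi_{1,2}$ equal up to sign. We choose
$\psi_1\propto(1,1,-1)$ and $\psi_2\propto(1,-1,1)$. The first condition in Eq.~\eqref{F2}
says that $\phi^u_3$ and $\psi_3$ have no non-zero component in common. The last one forces
$\psi_3$ to have at least two non-zero components. Hence $\phi^u_3$ lies along an axis, which
we choose to be the third. It follows that $\psi_3\propto(1,1,0)$ and that $\phi^d_3$ is
parallel to $\phi_3^u$. Each remaining flavon is orthogonal to two known vectors, so that
\begin{equation}
\begin{aligned}
\phi^{u,d}_2&\propto\va=(0,1,1)^T, & \phi^d_1&\propto\vn=(2,-1,1)^T,\\
\phi^u_1&\propto\vb=(1,-1,-3)^T, & \phi^{u,d}_3&\propto\ve=(0,0,1)^T .
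\end{aligned}
\end{equation}
As in \cite{AtoZ}, this is one of a set of degenerate vacua. The only flat direction
through it is the complexified $U(1)$, which multiplies the seven charged triplets by a
common factor. We assume that supersymmetry breaking fixes this modulus. Its value only
rescales the free parameters below.

\subsection{CP violation}

With $\omega=e^{2\pi i/3}$, the $1'$ contractions of the four directions are
\begin{equation}
(\va\va)_{1'}=-1,\quad(\vn\vn)_{1'}=3,\quad
(\vb\vb)_{1'}=1+\omega+9\omega^2=8\omega^2,\quad(\ve\ve)_{1'}=\omega^2 .
\end{equation}
Use the $U(1)$ to make $\xi$ positive. Eq.~\eqref{F4} then requires every
$(\phi\phi)_{1'}$ to be real. Taking $g_\phi M$ negative for $\phi_2^{u,d}$ and positive for
the other four matter flavons gives
\begin{equation}
\vev{\phi^{u,d}_2}\in\mathbb R\,\va,\quad\vev{\phi^d_1}\in\mathbb R\,\vn,\quad
\vev{\phi^u_1}\in\mathbb R\,\omega^2\vb,\quad\vev{\phi^{u,d}_3}\in\mathbb R\,\omega^2\ve .
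\label{vevs}
\end{equation}
The relative phase $\omega$ therefore needs neither a separate $Z_3$ or $Z_5$ nor
non-renormalisable driving terms such as those of \cite{AtoZ,KingLuhn}.

\section{The Model}\label{model}

\subsection{Operators from messengers}

Suppressing most of the real couplings, the matter superpotential is $W_u+W_d+W_\nu$, where
\begin{align}
W_u={}&F\cdot U\,h_u+\bar U\cdot(MU+\phi^u_1Z_1+\phi^u_2Z_2+\phi^u_3F^c_3)\nonumber\\
&+\bar Z_1(MZ_1+\chi_1F^c_1+\chi_2F^c_3)+\bar Z_2(MZ_2+\chi_3F^c_2+\chi_4F^c_3),\\
W_d={}&\sum_i\Big[(F\cdot\phi^d_i)\bar X_i+\bar X_iA_i\Hb+X_iA_iH^c+\tfrac12MA_i^2\Big]
+(X_1Z_3+X_2Z_4+X_3F^c_3)h_d\nonumber\\
&+\bar Z_3(\Sigma_1Z_3+\chi_5F^c_1+\chi_6F^c_2)+\bar Z_4(MZ_4+\Sigma_2F^c_2),\\
W_\nu={}&\sum_i\Big[\lambda_iF^c_i\Hb S_i+\tfrac12\mu_iS_i^2\Big].
\end{align}
This is the most general renormalisable matter superpotential for the fields of
Table~\ref{fields}. Such a term contains two fields with $R=1$ and at most one with $R=0$,
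and gauge invariance leaves four cases.
\begin{enumerate}
\item \emph{A $(4,1,2)(\bar4,1,2)$ pair.} For $A_4$ singlets, a non-trivial parity
identifies the pair, and comparison with the $\chi_j$ and $\Sigma_j$ gives the listed terms.
A pair of $\bar U$ and a singlet needs the triplet of charge $+1$ with the parity of that
singlet. A pair $\bar ZU$ would need a triplet of charge $-1$, and there is none.
\item \emph{A $(\bar4,2,1)(4,2,1)$ pair.} The pair $\bar X_iF$ needs $\phi^d_i$. The pair
$\bar X_iX_j$ has parity $\pa g$ times zero or two of $\pa z_3,\pa z_4,\pa f_3$, which no
singlet or adjoint carries. In particular there is no bare mass for $X_i$.
\item \emph{A coupling to a bidoublet.} The parities of $h_u$ and $h_d$ select the listed
terms. A pair $\bar X\bar Z$ is odd under $\pa w$ and even under $\pa g$, so it matches
neither.
\item \emph{A term containing $A_i$ or $S_i$.} These are diagonal in $i$, because the three
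parities differ and no singlet or adjoint carries the product of two of them. The term
$\bar ZSH^c$ is odd under $\pa g$.
\end{enumerate}

Integrating out $A_i$ projects the products $X_iH^c$ and $\bar X_i\Hb$ onto the adjoint of
$SU(4)_C$. With $\alpha$ an $SU(4)_C$ index, the result is proportional to
\begin{equation}
(X^\alpha\bar X_\alpha)(H^c\Hb)-\tfrac14(X^\alpha H^c_\alpha)(\Hb{}^\alpha\bar X_\alpha)
\ \to\ v^2\Big(\sum_{\alpha=1}^3X^\alpha\bar X_\alpha+\tfrac34X^4\bar X_4\Big).
\end{equation}
The terms quadratic in $X_i$ or in $\bar X_i$ vanish by the antisymmetric $SU(2)_R$
contraction. The leptonic messengers thus have $3/4$ of the mass of the coloured ones. Each
operator containing $h_d$ has one such propagator, so it is larger for leptons than for
quarks by $4/3$.

The barred messengers act as Lagrange multipliers. They give
$Z_3\propto\Sigma_1^{-1}(\chi_5F^c_1+\chi_6F^c_2)$ and $Z_4\propto\Sigma_2F^c_2$, which
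supply further factors $-1/3$ and $-3$. The operators containing $\phi^d_1,\phi^d_2,\phi^d_3$
therefore have lepton to quark ratios
\begin{equation}
\tfrac43\times\left(-\tfrac13,\ -3,\ 1\right).
\end{equation}
No operator containing $h_u$ involves $SU(4)_C$ breaking, so $Y^\nu=Y^u$. Eliminating $U$ and
$Z_{1,2}$ couples $\phi^u_1$ to $F^c_{1,3}$, $\phi^u_2$ to $F^c_{2,3}$, and $\phi^u_3$ to
$F^c_3$.

\subsection{Yukawa and Majorana mass matrices}

We use the left-right convention $\mathcal L=-v_fY^f_{ij}\bar f^i_Lf^j_R+{\rm h.c.}$, in
which the matrices are the complex conjugates of those in the superpotential. We insert
Eq.~\eqref{vevs} and remove an overall phase from each matrix and the phase of the third
column of $Y^{d,e}$. Since $\vb$ and $\ve$ span the same real plane as $(1,-1,-1)^T$ and
$\ve$, the result can be written as
\begin{equation}
Y^u=Y^\nu=\begin{pmatrix}
u_1&0&-k\,u_3\\
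-u_1&\bar\omega u_2&(k+\epsilon\bar\omega)u_3\\
-3u_1&\bar\omega u_2&(1+k+\epsilon\bar\omega)u_3\end{pmatrix},\label{Yu}
\end{equation}
\begin{equation}
Y^d=\begin{pmatrix}2p&2q&0\\-p&x-q&0\\p&x+q&y\end{pmatrix},\qquad
Y^e=\frac43\,Y^d\Big|_{p\to-p/3,\ q\to-q/3,\ x\to-3x}.\label{Yde}
\end{equation}

The terms in $W_\nu$ give a double see-saw \cite{MV}, with a diagonal effective Majorana
matrix $M_i=-(\lambda_iv)^2/\mu_i$. The third column of $Y^\nu$ contributes about
$m_t^2\mu_3/(\lambda_3v)^2$ to the light neutrino mass matrix. For $\lambda_3\sim1$ and any
$\mu_3\lesssim10^{14}$ GeV this is a few $\mu$eV or less. We work in this regime, where the
third column decouples. Up to an overall phase, the first two columns give
\begin{equation}
m^\nu=m_a\,\va\va^T+m_b\,\bar\omega\,\vb\vb^T .\label{mnu}
\end{equation}
Changing the signs of $\nu_\mu$ and $\nu_\tau$ turns this into the $(1,1,3)$ Littlest Seesaw
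matrix \cite{LS}. The eleven real parameters are
\begin{equation}
u_1,\ u_2,\ u_3,\ k,\ \epsilon;\qquad p,\ q,\ x,\ y;\qquad m_a,\ m_b .
\end{equation}

\section{Quark Masses and Mixing}\label{quarks}

\subsection{Convention}

Let $\hat u,\hat c,\hat t$ be the unit eigenvectors of $Y^uY^{u\dagger}$, and similarly for
the other fermions. Then $V_{us}=\hat u^\dagger\hat s$, and so on. We use the PDG
parametrisation, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

\subsection{Analytic results for quark mixing}

Both $Y^d$ and $Y^e$ are real. Call the upper left $2\times2$ block $B_f$, for $f=d,e$. In
the first two columns the third row is the sum of the other two. With $\mathbf 1=(1,1)^T$,
\begin{equation}
Y^fY^{fT}=\begin{pmatrix}B_fB_f^T&B_fB_f^T\mathbf 1\\
\mathbf 1^TB_fB_f^T&(Y^f_{33})^2+\mathbf 1^TB_fB_f^T\mathbf 1\end{pmatrix}.
\end{equation}
Let $B_f$ have singular values $y_1^0\ll y_2^0$, and let
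$(s_f,c_f)=(\sin\theta_f,\cos\theta_f)$ be the left singular vector belonging to $y^0_2$.
To first order in
\begin{equation}
\eta_f=(s_f+c_f)(y_2/y_3)^2,
\end{equation}
perturbation theory gives the eigenvectors
\begin{equation}
(c_f,-s_f,0),\qquad(s_f,c_f,-\eta_f),\qquad(\eta_fs_f,\eta_fc_f,1),\label{frame}
\end{equation}
and the Yukawa eigenvalues
\begin{equation}
y_1=y_1^0,\quad y_2=y_2^0\left[1-\tfrac12\eta_f(s_f+c_f)\right],\quad
y_3=|Y^f_{33}|\left[1+\tfrac12\eta_f(s_f+c_f)\right].\label{eig}
\end{equation}
A right-handed rotation brings any real $2\times2$ matrix to the form of $B_d$. Thus
$p,q,x$ can be traded for $y_d,y_s,\theta_d$.

In the up sector we neglect $(y_u/y_c)^2$ and $(y_c/y_t)^2$, which are of order $10^{-5}$.
Then $\hat t$ is parallel to the third column of Eq.~\eqref{Yu}, and $\hat u$ is orthogonal
to the last two columns:
\begin{equation}
\hat t\propto T=(-k,\ k+\epsilon\bar\omega,\ 1+k+\epsilon\bar\omega)^T,\qquad
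\hat u\propto(1,-k,k)^T .
\end{equation}
The three masses fix $u_1,u_2,u_3$. We take $k,\epsilon>0$ and drop terms of relative order
$k^2\sim10^{-5}$. The first row of the CKM matrix is real, and gives
\begin{equation}
\theta^q_{12}=\theta_d-k,\qquad s_{13}=k+\eta_ds_{12}.\label{row1}
\end{equation}

The phase follows from the third row. In the PDG parametrisation,
\begin{equation}
c_{12}V_{td}+s_{12}V_{ts}=-c_{23}s_{13}e^{i\delta^q},\qquad
c_{12}V_{ts}-s_{12}V_{td}=-s_{23}.
\end{equation}
By Eqs.~\eqref{frame} and \eqref{row1}, the left-hand sides are the products of
$\hat t^\dagger$ with $(1,-k,-\eta_ds_{12})^T$ and $(k,1,-\eta_dc_{12})^T$. The first
product is proportional to $-s_{13}T_3^*$. The ratio of the two therefore gives
\begin{equation}
w\equiv\tan\theta^q_{23}\,e^{i\delta^q}-\eta_dc_{12}
=\frac{k^2-k-\epsilon\bar\omega}{1+k+\epsilon\bar\omega}.
\end{equation}
Solving for $\epsilon$, using $-\bar\omega=e^{i\pi/3}$ and dropping $k^2$, we obtain
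\begin{equation}
\epsilon\,e^{i\pi/3}=k+\frac{w}{1+w}.\label{eps}
\end{equation}
Since $\epsilon$ is real, this is a sum rule for the CKM phase:
\begin{equation}
\boxed{\ \tan\theta^q_{23}\,\sin(\delta^q-60^\circ)
=\frac{\sqrt3}{2}\left(k|1+w|^2+|w|^2-\eta_dc_{12}\right).\ }\label{ckm}
\end{equation}
At lowest order it reads
$\delta^q\approx\frac\pi3+\frac{\sqrt3}2(\theta^q_{13}/\theta^q_{23}+\theta^q_{23})$.

\subsection{Numerical results for quark mixing}

We take the charged fermion data from \cite{AHS}, with $\tan\beta=5$,
$M_{\rm SUSY}=10$ TeV and no threshold corrections. The quantities
\begin{equation}
\theta^q_{12}=0.2270\pm0.0008,\quad
\theta^q_{13}/\theta^q_{23}=0.0882\pm0.0021,\quad
\delta^q=65.3^\circ\pm1.3^\circ
\end{equation}
are stable under running. So is $\theta^q_{23}y_b/y_s$ at small $\tan\beta$, and it equals
$2.23$ at $M_Z$. The high scale ratios in Table~\ref{results}, with $y_\mu/y_\tau=0.0588$,
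give $y_s/y_b=0.0181$. At the PS scale we therefore have $\theta^q_{23}=0.0404$ and
$\theta^q_{13}=0.00356$. Eqs.~\eqref{row1}--\eqref{ckm} then give
\begin{equation}
\eta_d=4.0\times10^{-4},\quad k=0.00347,\quad\theta_d=0.2305,\quad
w=0.0161+0.0369i,\quad\epsilon=0.0412,
\end{equation}
and
\begin{equation}
\delta^q=65.9^\circ\pm0.2^\circ .
\end{equation}
Reversing the signs of both $k$ and $\epsilon$ would give $63^\circ$. If their signs are
opposite, $\cos\delta^q$ is negative, which is excluded.

\section{Lepton masses and mixing}\label{leptons}

\subsection{Modified Georgi-Jarlskog relations}

Eq.~\eqref{Yde} states that $B_e=\frac43KB_d$, where $K$ multiplies $(2,-1)^T$ by $-1/3$ and
$(0,1)^T$ by $-3$:
\begin{equation}
K=-\begin{pmatrix}1/3&0\\4/3&3\end{pmatrix},\qquad\det K=1 .
\end{equation}
Hence $B_eB_e^T$ is the sum of a strange quark term along $K(s_d,c_d)^T$ and a down quark
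term along $K(c_d,-s_d)^T$. The second is smaller by a factor $10^{-4}$. The first gives
\begin{equation}
\boxed{\ \tan\theta_e=\frac{\tan\theta_d}{9+4\tan\theta_d},\qquad
D\equiv|K(s_d,c_d)^T|^2=\left(3c_d+\tfrac43s_d\right)^2+\tfrac19s_d^2 .\ }\label{link}
\end{equation}
The larger singular value of $B_e$ is $\frac43\sqrt D$ times that of $B_d$, and the smaller
one follows from the determinant. Including Eq.~\eqref{eig} through
$\kappa=1+\frac12\eta_e(s_e+c_e)-\frac12\eta_d(s_d+c_d)$, we find
\begin{equation}
\frac{y_e}{y_d}=\frac{4}{3\sqrt D},\qquad\frac{y_\mu}{y_s}=\frac{4\sqrt D}{3\kappa},\qquad
\frac{y_\tau}{y_b}=\frac43\kappa,\qquad\frac{y_\mu}{y_s}\frac{y_d}{y_e}=\frac D\kappa .
\end{equation}
For $\theta_d=0$ we would recover $D=9$. For $\theta_d=0.2305$,
\begin{equation}
D=10.408,\qquad s_e=0.0236,\qquad\eta_e=0.00354,\qquad\kappa=1.0016 .
\end{equation}
The resulting ratios are in Table~\ref{results}. They correspond to
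$(p,q,x,y)\approx(0.0227,\,0.1145,\,1.088,\,54.7)\,y_s$.

\subsection{See-saw mechanism}

Let $\rho=m_a/m_b>0$, and measure the neutrino masses in units of $m_b$. Using
$\va\cdot\va=2$, $\vb\cdot\vb=11$ and $\va\cdot\vb=-4$, Eq.~\eqref{mnu} gives
\begin{equation}
H=m^\nu m^{\nu\dagger}=2\rho^2\va\va^T+11\,\vb\vb^T
-4\rho\left(\omega\,\va\vb^T+\bar\omega\,\vb\va^T\right).
\end{equation}
Since $\va\times\vb=-\vn$, there is a massless state along $\vn/\sqrt6$. The trace and the
determinant in the plane of $\va$ and $\vb$ give
\begin{equation}
m_2^2+m_3^2=4\rho^2-16\rho+121,\qquad m_2m_3=6\rho .\label{masses}
\end{equation}

The charged lepton directions $\hat e,\hat\mu,\hat\tau$ are the real vectors in
Eq.~\eqref{frame} with $f=e$. Write $a_\alpha,b_\alpha,n_\alpha$ for the components of
$\va,\vb,\vn$ along them. From $H_{\alpha\alpha}=\sum_im_i^2|U_{\alpha i}|^2$ and unitarity,
\begin{equation}
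|U_{\alpha1}|^2=\frac{n_\alpha^2}6,\qquad
|U_{\alpha3}|^2=\frac{2\rho^2a_\alpha^2+4\rho a_\alpha b_\alpha+11b_\alpha^2
-m_2^2\left(1-n_\alpha^2/6\right)}{m_3^2-m_2^2}.\label{U}
\end{equation}
This fixes the three angles and $\cos\delta^l$. In particular $n_e=2c_e+s_e$, so the solar
sum rule is
\begin{equation}
\boxed{\ \cos\theta^l_{12}\cos\theta^l_{13}=\frac{2\cos\theta_e+\sin\theta_e}{\sqrt6},\ }
\label{solar}
\end{equation}
with $\theta_e$ fixed by the Cabibbo angle through Eq.~\eqref{link}. The same vector $\vn$
appears in $Y^d$ and as the massless neutrino direction. As a result, the sign of $\theta_d$
that raises $D$ above 9 also lowers $\theta^l_{12}$ below its TM1 value. The data favour
both shifts.

The sign of $\sin\delta^l$ follows from the Jarlskog invariant $J$, which satisfies
\begin{equation}
{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})=J\,m_2^2m_3^2(m_3^2-m_2^2).
\end{equation}
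We have $H_{\alpha\beta}=(a_\alpha,b_\alpha)G(a_\beta,b_\beta)^T$, where the $2\times2$
Hermitian matrix $G$ has ${\rm Im}\,G_{12}=-2\sqrt3\rho$ and $\det G=6\rho^2$. The left-hand
side equals ${\rm Im}\,G_{12}\,\det G\,\prod_\alpha(\va\times\vb)_\alpha$. (In coordinates
where ${\rm Re}\,G$ is the unit matrix, this follows by expanding the sine of a sum of three
angles that add to zero.) Therefore
\begin{equation}
J=\frac{\rho\,n_en_\mu n_\tau}{\sqrt3\,(m_3^2-m_2^2)}<0,\label{J}
\end{equation}
because $n_\mu$ is the only negative component.

The CP conjugate vacuum exchanges $\omega$ and $\bar\omega$, and reverses $\delta^q$ and
$\delta^l$ together. A negative $m_a/m_b$ is not an option. By Eq.~\eqref{masses} it would
give $m_3/m_2+m_2/m_3\geq10$, whereas the measured value is $5.97$. The observed sign of
quark CP violation thus implies $\sin\delta^l<0$.

\subsection{Numerical results for neutrino masses and lepton mixing}

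We input $\Delta m^2_{21}=7.465\times10^{-5}$ eV$^2$ and
$\Delta m^2_{31}=2.509\times10^{-3}$ eV$^2$ \cite{Bari}. Eq.~\eqref{masses} becomes
$4\rho^2-51.82\rho+121=0$. The smaller root gives $\sin^2\theta^l_{13}\approx0.1$ and is
excluded. The larger root gives
\begin{equation}
\rho=9.899,\qquad m_2^2=10.245,\qquad m_3^2-m_2^2=334.09,
\end{equation}
so that $m_a=26.72$ meV and $m_b=2.699$ meV. The components needed in Eq.~\eqref{U}, and the
results, are
\begin{equation}
\begin{array}{c|ccc|cc}
\alpha&a_\alpha&b_\alpha&n_\alpha&|U_{\alpha1}|^2&|U_{\alpha3}|^2\\ \hline
e&-0.0236&1.0233&2.0230&0.6821&0.02220\\
\tau&1.0035&-3.0035&0.9966&0.1655&0.5050
\end{array}
\end{equation}
The standard expression for $|U_{\tau1}|^2$ gives $\cos\delta^l=-0.165$. With
$n_\mu=-0.956$, Eq.~\eqref{J} gives $J=-0.0330$, that is $\sin\delta^l=-0.986$. The two
determinations agree, which checks the calculation. The PMNS parameters are
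\begin{equation}
\theta^l_{12}=33.4^\circ,\qquad\theta^l_{13}=8.57^\circ,\qquad
\theta^l_{23}=44.1^\circ,\qquad\delta^l=260.5^\circ .
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & model & \multicolumn{2}{c|}{data \cite{AHS}}\\ \hline
$y_e/y_d$ & $0.413$ & \multicolumn{2}{c|}{$0.408\pm0.007$}\\
$y_\mu/y_s$ & $4.29$ & \multicolumn{2}{c|}{$4.31\pm0.06$}\\
$y_\tau/y_b$ & $1.335$ & \multicolumn{2}{c|}{$1.325\pm0.013$}\\
$y_\mu y_d/(y_sy_e)$ & $10.39$ & \multicolumn{2}{c|}{$10.58\pm0.11$}\\
$\delta^q/^\circ$ & $65.9\pm0.2$ & \multicolumn{2}{c|}{$65.3\pm1.3$}\\ \hline
 & model & fit \cite{Bari} & fit \cite{NuFIT} (ATM-IC23)\\ \hline
$\sin^2\theta^l_{12}$ & $0.3024\pm0.0002$ & $0.3047^{+0.0057}_{-0.0054}$ &
 $0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta^l_{13}$ & $0.0222\pm0.0003$ & $0.02218^{+0.00055}_{-0.00056}$ &
 $0.02240^{+0.00052}_{-0.00057}$\\
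$\sin^2\theta^l_{23}$ & $0.484\pm0.001$ & $0.491^{+0.048}_{-0.021}$ &
 $0.480^{+0.076}_{-0.015}$\\
$\delta^l/^\circ$ & $260.5\pm0.2$ & $213^{+28}_{-24}$ & $207^{+24}_{-38}$\\ \hline
\end{tabular}
\caption{Outputs of the model. No continuous parameter is fitted to any entry. The model
errors come from the inputs only. The double ratio is not independent of the first two rows,
but it is the sharper test.}
\label{results}
\end{table}

Table~\ref{results} compares the outputs with the data. The three mass ratios, the CKM phase
and the three lepton angles all agree within $1\sigma$. The double ratio is $1.7\sigma$ low.
The likelihood for $\delta^l$ is not Gaussian. Our value is outside the $1\sigma$ range of
both fits, but inside the $2\sigma$ range $166^\circ$--$296^\circ$ of \cite{Bari}. We have not
performed a global $\chi^2$ analysis.

\subsection{Majorana phase, neutrinoless double beta decay and sum of neutrino masses}

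The spectrum is normal, with $m_1\approx0$, $m_2=8.64$ meV and $m_3=50.1$ meV. The sum of
the masses is $58.7$ meV. The effective mass for neutrinoless double beta decay is
\begin{equation}
|m_{ee}|=\left|m_as_e^2+\bar\omega\,m_b(c_e+s_e)^2\right|=2.82\ {\rm meV}.
\end{equation}
Only one Majorana phase is physical. In units of $m_b$,
\begin{align}
m_2U_{e2}^2+m_3U_{e3}^2&=m^\nu_{ee}=-0.518-0.907i,\nonumber\\
m_2^3U_{e2}^2+m_3^3U_{e3}^2&=(Hm^\nu)_{ee}=-142.5+1.9i .
\end{align}
Solving these gives $\arg(U_{e3}^2/U_{e2}^2)=-88^\circ$. In the PDG convention this is
$\alpha_{31}-\alpha_{21}-2\delta^l$, so $\alpha_{31}-\alpha_{21}=73^\circ$.

\section{Higher Order Corrections}\label{higher}

\subsection{Canonical normalisation}

The holomorphic matrices of Section~\ref{model} are exact at tree level, but the messengers
also correct the kinetic terms. In the down sector these corrections are quadratic in the
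ratios $\vev{\phi^d}/M_X$, $\vev{\Sigma_2}/M$ and $\vev{\chi_{5,6}}/\vev{\Sigma_1}$. For
$\tan\beta=5$ we need $y\approx0.03$ and $x\approx5\times10^{-4}$. With couplings of order
one, all these ratios can then be at most a few per cent. The corrections are a few parts
in a thousand.

The mixing of $F^c_3$ with $U$ is of order one. It is the same for all members of the PS
multiplet, and acts on the Yukawa matrices from the right. We can remove it by a triangular
transformation, which rescales the columns and adds small multiples of heavier columns to
lighter ones. This preserves the directions $\hat u,\hat t$ and the relation between $Y^d$
and $Y^e$, and it cancels in the see-saw formula. It only perturbs the small angles
$\eta_f$, by about a tenth of their size.

\subsection{Running and thresholds}

The third right-handed neutrino decouples at the PS scale. The other two have masses of
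order $10^5$ and $10^9$ GeV, and their Yukawa couplings are tiny. The flavour-dependent
running of $m^\nu$ is then governed by $y_\tau^2\ln(v/M_{\rm SUSY})/16\pi^2$, which is below
$10^{-3}$ for $\tan\beta=5$.

The three individual ratios $y_e/y_d$, $y_\mu/y_s$ and $y_\tau/y_b$ assume that
supersymmetric thresholds are negligible, as they are for small $\tan\beta$ and a small
higgsino mass. They also depend weakly on $M_{\rm SUSY}$. For 3 TeV the data become $0.410$,
$4.33$ and $1.309$ \cite{AHS}, and the last is $2\sigma$ from our value. The double ratio,
$\delta^q$ and the PMNS parameters are almost independent of these assumptions. Even if two
threshold corrections were counted as free parameters, the total would be thirteen.

\subsection{Operators from above the messenger scale}

Like \cite{AtoZ}, we keep only the operators generated by the listed fields. This is an
assumption about the ultraviolet completion. It matters here, because the large
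representations make the gauge couplings strong within about an order of magnitude above the
messenger masses. Operators generated at that scale with unsuppressed coefficients could
shift the Clebsch factors by more than the errors in Table~\ref{results}.

\section{Conclusions}\label{concl}

We have constructed a renormalisable Pati-Salam model in which eleven real parameters
describe the 22 flavour observables. This is five fewer than in the A to Z model and three
fewer than in the minimal modular model. It retains a parameter-free PMNS matrix, and also
determines the CKM phase, the lightest neutrino mass and the down-type quark masses.

Two links between quarks and leptons are responsible. The phase $\omega$, fixed by the
flavon directions, gives $\delta^q$ through Eq.~\eqref{ckm} and $\delta^l$ through
Eqs.~\eqref{U} and \eqref{J}. The Cabibbo angle gives both the departure from the GJ relation
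and the departure from TM1 mixing, through Eqs.~\eqref{link} and \eqref{solar}. The price is
a large messenger and shaping sector, and the mass hierarchies remain inputs.

The model has no freedom left with which to follow future data. JUNO will test
$\sin^2\theta^l_{12}=0.302$ against the TM1 value $0.318$. Long baseline experiments will
test $\theta^l_{23}=44^\circ$ and $\delta^l=260^\circ$, and would exclude the model by
confirming the present best fit for $\delta^l$. A more precise $m_s/m_d$ will test the
prediction $20.3$, which is equivalent to the double ratio.

\appendix

\section{$A_4$}\label{A4}

We use the real triplet basis of \cite{MaRaj}, in which
\begin{equation}
\begin{aligned}
(\phi\psi)_1&=\phi\cdot\psi=\phi_1\psi_1+\phi_2\psi_2+\phi_3\psi_3,\\
(\phi\psi)_{1'}&=\phi_1\psi_1+\omega\phi_2\psi_2+\omega^2\phi_3\psi_3,\\
(\phi\psi)_{1''}&=\phi_1\psi_1+\omega^2\phi_2\psi_2+\omega\phi_3\psi_3 .
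\end{aligned}
\end{equation}
The subscripts here label components, and $1'\otimes1''=1$. CP conjugates the singlets and
sends $(\phi_1,\phi_2,\phi_3)$ to $(\phi_1^*,\phi_3^*,\phi_2^*)$ \cite{gCP}. Each of the three
contractions then goes to its own complex conjugate. These are the only contractions that
occur in the model, so all couplings are real.

\section{Pati-Salam breaking and two light Higgs doublets}\label{Higgs}

Fifteen completely neutral driving fields fix the twelve $\chi_j^2$, the two
$\psi_j\cdot\psi_j$ of Eq.~\eqref{F1}, and $\xi\bar\xi$. One singlet and two $SU(4)_C$
adjoint driving fields, all of parity $\pa g$, impose
\begin{equation}
H^c\Hb\propto\chi_9\chi_{10},\qquad
\chi_7\Sigma_1\propto(H^c\Hb)_{15},\qquad\chi_8\Sigma_2\propto(H^c\Hb)_{15}.
\end{equation}
D-flatness places $H^c$ and $\Hb$ in the right-handed neutrino direction, so that
$\Sigma_{1,2}\propto{\rm diag}(1,1,1,-3)$. If the constants fixing $\chi_j^2$ are positive,
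all these VEVs are real. The neutral driving fields may also couple to
${\rm tr}\,\Sigma_j^2$. These terms are real, and the solution is non-degenerate without
them, so a real solution persists on an open set of couplings. As usual, an $SU(4)_C$ sextet
with $R=2$, coupled to $H^cH^c$ and $\Hb\,\Hb$, makes the uneaten colour triplets heavy.

To split the bidoublets we adapt the mixing mechanism of \cite{AtoZ}. We add the following
$A_4$ singlets, all neutral under $U(1)$:
\begin{equation}
\begin{array}{c|ccccc}
&h'&\Omega_1&\bar\Omega_1&\Omega_2&\bar\Omega_2\\ \hline
{\rm PS}&(1,2,2)&(4,2,1)&(\bar4,2,1)&(4,2,1)&(\bar4,2,1)\\
R&2&0&2&2&0\\
{\rm parity}&\pa r_2&\pa r_2&\pa g&\pa{gw}&\pa{gr}_2
\end{array}
\end{equation}
The allowed terms that give masses to doublets are
\begin{equation}
W_h=h'H^c\Omega_1+\chi_{11}\Omega_1\bar\Omega_1+\bar\Omega_1\Hb h_u
+h'\Hb\,\bar\Omega_2+\chi_{12}\bar\Omega_2\Omega_2+\Omega_2H^ch_d .
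\end{equation}
Direct masses $h'h_u$ and $h'h_d$ would need singlets of parity $\pa r_2$ and
$\pa{gwr}_2$, which are absent. Denote the doublets of hypercharge $\pm1/2$ by superscripts.
Integrating out the $\Omega$ fields gives the mass terms $h'^+h_u^-$ and $h'^-h_d^+$. The
only light doublets are then $H_u=h_u^+$ and $H_d=h_d^-$. They have no component in the
$\Omega$ fields, so any couplings of those fields to matter do not affect the Yukawa
matrices. We assume that the $\mu$ term arises from supersymmetry breaking.

\begin{thebibliography}{99}
\small
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler,
J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312 (PDG 2024 input).
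\bibitem{GJ} H.~Georgi and C.~Jarlskog, Phys.\ Lett.\ B 86 (1979) 297.
\bibitem{CSD} S.~F.~King, hep-ph/0506297.
\bibitem{LS} S.~F.~King, arXiv:1304.6264; arXiv:1512.07531.
\bibitem{KingLuhn} S.~F.~King and C.~Luhn, arXiv:1607.05276.
\bibitem{AtoZ} S.~F.~King, \emph{A to Z of Flavour with Pati-Salam}, arXiv:1406.7005.
\bibitem{PS} J.~C.~Pati and A.~Salam, Phys.\ Rev.\ D 10 (1974) 275.
\bibitem{BCK} F.~Bj\"orkeroth, E.~J.~Chun and S.~F.~King, arXiv:1711.05741.
\bibitem{orbifold} F.~J.~de Anda, J.~W.~F.~Valle and C.~A.~Vaquera-Araujo, arXiv:1910.05605.
\bibitem{2O} G.-J.~Ding, X.-G.~Liu, J.-N.~Lu and M.-H.~Weng, arXiv:2307.14926;
G.-J.~Ding, E.~Lisi, A.~Marrone and S.~T.~Petcov, arXiv:2409.15823.
\bibitem{modPS} G.-J.~Ding, S.-Y.~Jiang, S.~F.~King, J.-N.~Lu and B.-Y.~Qu, arXiv:2404.06520.
\bibitem{UTZ} I.~de Medeiros Varzielas, G.~G.~Ross and J.~Talbert, arXiv:1710.01741.
\bibitem{older} C.~H.~Albright and S.~M.~Barr, hep-ph/9901318;
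M.-C.~Chen and K.~T.~Mahanthappa, arXiv:0705.0714.
\bibitem{orth} S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, arXiv:1108.4278;
S.~F.~King, arXiv:1305.4846.
\bibitem{CG} B.~C.~Allanach, S.~F.~King, G.~K.~Leontaris and S.~Lola, hep-ph/9610517;
S.~Antusch and M.~Spinrath, arXiv:0902.4644.
\bibitem{AKS} S.~Antusch, S.~F.~King and M.~Spinrath, arXiv:1311.0877.
\bibitem{geom} G.~C.~Branco, J.-M.~G\'erard and W.~Grimus, Phys.\ Lett.\ B 136 (1984) 383;
M.-C.~Chen and K.~T.~Mahanthappa, arXiv:0904.1721;
I.~Girardi, A.~Meroni, S.~T.~Petcov and M.~Spinrath, arXiv:1312.1966.
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys.\ Rev.\ D 34 (1986) 1642.
\bibitem{MaRaj} E.~Ma and G.~Rajasekaran, hep-ph/0106291.
\bibitem{gCP} G.-J.~Ding, S.~F.~King and A.~J.~Stuart, arXiv:1307.4212.
\end{thebibliography}

\end{document}
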